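\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\Es}{\mathbb E}
\newcommand{\Ef}{\mathbf E}
\newcommand{\W}{\mathbf W}
\newcommand{\ve}{\varepsilon}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Large deviations for super-Coulomb Riesz gases]{Large deviations of the empirical current and density for Riesz gases beyond the Coulomb singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ Brownian particles on the $d$-dimensional torus which repel each other through a mean field Riesz potential $|x|^{-s}$, more singular than the Coulomb potential. For $d-2<s<2$ we prove a dynamical large deviations principle, with matching bounds, for the empirical current and the empirical density. The result covers the whole range $0<s<2$ in dimension two and the range $1<s<2$ in dimension three, at every temperature.
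\end{abstract}

\maketitle

\section{Introduction}

The large deviations of weakly interacting diffusions from their mean field limit are well understood for regular interactions since the work of Dawson and G\"artner \cite{dg}; see also \cite{bdf}, and \cite{or} for the current. Much less is known for the singular interactions of electrostatics.

We study $N$ particles on the torus $\T^d$ which evolve according to
\begin{equation}\label{sde}
dX_i=-\frac\beta N\sum_{j\ne i}\nabla g(X_i-X_j)\,dt+\sqrt2\,dB_i ,
\end{equation}
where $g(x)$ behaves like $|x|^{-s}$ near the origin. The interaction is called \emph{super-Coulomb} if $d-2<s<d$. The basic example is $d=2$, $s=1$, which describes ordinary charges confined to a plane. The empirical density converges to the solution of
\begin{equation*}
\partial_t\rho+\dv J(\rho)=0,\qquad J(\rho)=-\nabla\rho+\beta\rho E_\rho,\qquad E_\rho=-\nabla g*\rho ,
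\end{equation*}
see \cite{bjw,crs}, and \cite{serfaty} for the dynamics without noise.

The available large deviations results concern weaker singularities. Potentials less singular than the logarithm are treated in \cite{hhmt}, the one-dimensional logarithmic repulsion in \cite{fon}, and planar vortices in \cite{cg}. A planar Coulomb model has also been studied at the level of the Dean--Kawasaki equation \cite{ji}. The closest work is that of Hess-Childs \cite{hc}. For $d\ge3$ and $0\le s<d-2$ it gives an upper bound, and a lower bound on a class of sufficiently regular paths; the two bounds are shown to match for $s=0$. Its a priori estimates come from It\^o's formula for the interaction energy and use that $\Delta g$ is bounded above. For $s>d-2$ the function $\Delta g$ is positive and not integrable near the origin. To our knowledge no dynamical large deviations principle was known in this regime for any $s>0$.

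We prove such a principle for the couple (current, density)$\,=(\W^N,\pi^N)$ when $d\ge2$ and $d-2<s<2$. Informally,
\[
\Pb\big((\W^N,\pi^N)\approx(\W,\rho)\big)\sim e^{-N\mc J(\W,\rho)},\qquad
\mc J(\W,\rho)=\frac14\int_0^T\!\!\int\frac{|\dot\W_t-J(\rho_t)|^2}{\rho_t}\,dx\,dt .
\]
In dimension two this covers every integrable Riesz potential with $s>0$. The initial law is either the Gibbs measure or a law with bounded free energy per particle which is concentrated near a given profile. We do not treat deterministic initial configurations, nor the exponents $s\ge2$, which occur only for $d\ge3$.

The functional $\mc J$ is not convex. We take from Mourragui's work on the Kawasaki process with Kac interaction \cite{mo} the way around this difficulty; it builds on \cite{kov,qrv,blm,bdgjl}, and a related device is used in \cite{cg,hc}. The rate functional of the couple is set equal to $+\infty$ unless the continuity equation holds and an energy is finite. The restriction is justified in the upper bound, the energy is used in the lower bound to approximate general paths by regular ones, and the density is recovered by contraction. Our energy is $\int_0^T\!\int|J(\rho)|^2/\rho$. Three estimates are needed to carry out this program.

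First, we show that pairs of nearby particles carry a negligible part of the interaction energy (Proposition \ref{short}). We test the Dirichlet form against the optimal transport from the empirical measure to the Lebesgue measure, and we use that a particle whose neighbours lie near a hyperplane is unstable. Virial estimates for interacting diffusions go back to \cite{va}, and positive stress tensors are tested against optimal maps in \cite{serre}.

Second, we show that a profile with $\int|J(\rho)|^2/\rho<\infty$, in a weak sense, has finite $\int\rho|E_\rho|^2$ (Proposition \ref{reg}). The proof uses a monotonicity formula like the one for stationary harmonic maps. It is the main reason for the condition $s<2$.

Third, we show that $\int\rho|E_\rho|^2$ controls a cubic Besov norm of $\rho$ with the same scaling (Proposition \ref{cubic}). Minimizing over smaller measures and then applying a maximum principle is an idea of Eiderman, Nazarov and Volberg \cite{env}, developed in \cite{jnrt,dt}. The inequality implies that a commutator vanishes. The analogous commutator is what limits the lower bound in \cite{hc}.

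Section \ref{sec2} contains the definitions and the results. The microscopic estimates are proved in Section \ref{sec3} and the macroscopic ones in Section \ref{sec4}. Sections \ref{sec5} and \ref{sec6} give the upper and the lower bound. Section \ref{sec7} deals with the density and with the stationary process.

\section{Notation and results}\label{sec2}

Fix $T>0$, $\beta>0$, $d\ge2$ and $d-2<s<2$, and put $\alpha=(d-s)/2\in(0,1)$. Functions on $\T^d=\R^d/\mathbb Z^d$ are viewed as periodic functions on $\R^d$. For $x,y\in\T^d$, $x-y$ denotes a shortest representative. We write $P_t=e^{t\Delta}$ for the convolution with the Gaussian kernel $p_t$ of $\R^d$, $\|\cdot\|_p$ for the norm of $L^p(\T^d)$, and
\[
[f]_a^2=\sum_{k\ne0}|2\pi k|^{2a}|\hat f(k)|^2 .
\]
Fix a smooth radial function $\chi$ with $\mathbf 1_{B_1}\le\chi\le\mathbf 1_{B_2}$, where $B_r$ is the ball of radius $r$ centered at $0$, and let $\chi_r=\chi(\cdot/r)$. The positive constants $c,C$ may change from line to line.

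Let $\Lambda=(-\Delta)^\alpha$ and let $g$ be the mean zero solution of $\Lambda g=\delta_0-1$. It is even, and for some $c_s>0$ the function $g-c_s\chi_{1/8}|x|^{-s}$ is smooth on $\T^d$ (see \cite[Section 1.2]{hc}).

\subsection{The model}
For $N\ge2$ let $\Sigma_N$ be the set of configurations of $N$ distinct points of $\T^d$. Define
\[
H_N=\frac1{N^2}\sum_{i<j}g(x_i-x_j),\qquad F_i=-N\nabla_iH_N,\qquad
\mu_N(dx)=\frac1{Z_N}e^{-\beta NH_N}dx .
\]
By Jensen's inequality and since $g$ is bounded below, $1\le Z_N\le e^{CN}$. By Lemma \ref{exist}, equation \eqref{sde} defines a diffusion on $\Sigma_N$ which is reversible for $\mu_N$. Its law with initial distribution $\nu$ is denoted by $\Pb_\nu$.

Let $\mc M$ be the space of probability measures on $\T^d$, with a distance for the weak topology. The empirical density and the empirical current are
\[
\pi^N_t=\frac1N\sum_i\delta_{X_i(t)},\qquad
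\<\W^N_t,V\>=\frac1N\sum_i\int_0^tV(X_i)\circ dX_i ,
\]
where $V$ is a smooth vector field and the integral is in the sense of Stratonovich. Fix $m>1+d/2$. The couple $(\W^N,\pi^N)$ is a random element of
\[
\mc X=C\big([0,T],H^{-m}(\T^d,\R^d)\times\mc M\big).
\]

Let $\gamma$ be a bounded probability density. A sequence $(\nu_N)$ of probability measures on $\Sigma_N$ is \emph{associated to} $\gamma$ if, for some $C$ and some $\delta_N\to0$,
\begin{equation}\label{init}
\nu_N\le e^{CN}\mu_N,\qquad \nu_N\big\{\mathrm{dist}(\pi^N,\gamma)\le\delta_N\big\}=1 .
\end{equation}
For example, take $N$ points at mutual distances at least $4cN^{-1/d}$ whose empirical measure tends to $\gamma$, move them independently and uniformly within distance $cN^{-1/d}$, and label them at random. Another example is the Gibbs measure conditioned on the profile, see Section \ref{sec7}.

\subsection{Large deviations}
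Let $\mc H(\pi)=\iint|x-y|^{-s}\pi(dx)\pi(dy)$. If $\mc H(\pi)<\infty$, or if $\pi$ is an empirical measure, the weak form of the current $J$ is
\[
\mc G(\pi,V)=\<\pi,\dv V\>-\frac\beta2\iint_{x\ne y}\big(V(x)-V(y)\big)\cdot\nabla g(x-y)\,\pi(dx)\pi(dy).
\]
The \emph{slope} of a measure and the \emph{energy} of a path are
\[
\mc S(\pi)=\sup_{V\in C^\infty(\T^d,\R^d)}\big\{2\mc G(\pi,V)-\<\pi,|V|^2\>\big\},\qquad
\mc Q(\pi)=\int_0^T\mc S(\pi_t)\,dt ,
\]
with $\mc S=+\infty$ when $\mc H=+\infty$. Proposition \ref{reg} implies $\mc H\le C(1+\mc S)$, so the time integrals below converge when $\mc Q(\pi)<\infty$.

For $\gamma\in\mc M$ let $\mathfrak A_\gamma$ be the set of $(\W,\pi)\in\mc X$ such that $\W_0=0$ and $\<\pi_t,G\>-\<\gamma,G\>=\<\W_t,\nabla G\>$ for all $t$ and all smooth $G$. For a smooth field $V$ on $[0,T]\times\T^d$ put
\[
\mathbf L_V(\W,\pi)=\<\W_T,V_T\>-\int_0^T\<\W_t,\partial_tV_t\>\,dt-\int_0^T\mc G(\pi_t,V_t)\,dt .
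\]
The rate functional of the couple is
\[
\mc J^\gamma(\W,\pi)=\sup_V\Big\{\mathbf L_V(\W,\pi)-\int_0^T\<\pi_t,|V_t|^2\>\,dt\Big\}
\]
if $(\W,\pi)\in\mathfrak A_\gamma$ and $\mc Q(\pi)<\infty$, and $+\infty$ otherwise. The rate functional of the density is
\[
\mc I^\gamma(\pi)=\sup_{G}\Big\{\<\pi_T,G_T\>-\<\gamma,G_0\>-\int_0^T\Big(\<\pi_t,\partial_tG_t+|\nabla G_t|^2\>+\mc G(\pi_t,\nabla G_t)\Big)dt\Big\}
\]
if $\pi_0=\gamma$ and $\mc Q(\pi)<\infty$, and $+\infty$ otherwise. Here $G$ ranges over $C^\infty([0,T]\times\T^d)$.

\begin{theorem}\label{main}
Let $(\nu_N)$ be associated to a bounded density $\gamma$. For every closed set $\mc C$ and every open set $\mc O$ of $\mc X$,
\begin{align*}
\limsup_{N\to\infty}\frac1N\log\Pb_{\nu_N}\big[(\W^N,\pi^N)\in\mc C\big]&\le-\inf_{\mc C}\mc J^\gamma,\\
\liminf_{N\to\infty}\frac1N\log\Pb_{\nu_N}\big[(\W^N,\pi^N)\in\mc O\big]&\ge-\inf_{\mc O}\mc J^\gamma .
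\end{align*}
The level sets of $\mc J^\gamma$ are compact.
\end{theorem}

The proof occupies Sections \ref{sec5} and \ref{sec6}. The next two results are derived in Section \ref{sec7}.

\begin{theorem}\label{dens}
Under the same assumptions, $\pi^N$ satisfies a large deviations principle in $C([0,T],\mc M)$ with speed $N$ and good rate function $\mc I^\gamma$.
\end{theorem}

Let $\mc F(\rho)=\int\rho\log\rho+\frac\beta2[\rho]_{-\alpha}^2$ be the free energy, equal to $+\infty$ on measures without a density.

\begin{theorem}\label{stat}
Under $\Pb_{\mu_N}$, the couple $(\W^N,\pi^N)$ satisfies a large deviations principle in $\mc X$ with speed $N$ and good rate function $\mc F(\pi_0)+\mc J^{\pi_0}(\W,\pi)$.
\end{theorem}

\section{Basic tools and the short range estimate}\label{sec3}

Write $z_{ij}=x_i-x_j$ and $\ell_i=\min_{j\ne i}|z_{ij}|$. For $r>0$ set
\begin{gather*}
h_{r,i}=\frac1N\sum_{j:\,0<|z_{ij}|<r}|z_{ij}|^{-s},\qquad h_r=\frac1N\sum_ih_{r,i},\qquad h=h_\infty,\\
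\widehat h_r=\frac1N\sum_i(1\wedge h_{r,i}),\qquad h_{\rm nn}=\frac1{N^2}\sum_i\ell_i^{-s}.
\end{gather*}
Note that $c\le h\le C(H_N+C)$. For any vectors $v_1,\dots,v_N$,
\begin{equation}\label{virial}
\frac1N\sum_iF_i\cdot v_i=\frac{sc_s}{2N^2}\sum_{0<|z_{ij}|<1/8}\frac{(v_i-v_j)\cdot z_{ij}}{|z_{ij}|^{s+2}}+O\big(\max_i|v_i|\big).
\end{equation}

\subsection{The Dirichlet form}
For $\psi\in C^\infty_c(\Sigma_N)$ with $\int\psi^2d\mu_N=1$, let $\Ef$ be the expectation under $\psi^2\mu_N$ and put
\[
M=\frac4N\int|\nabla\psi|^2d\mu_N,\qquad A=M+\Ef h^2 .
\]
Thus $1+M^{1/2}+\Ef h\le CA$. For a smooth field $v=(v_i)$ on $\Sigma_N$, integration by parts and the Schwarz inequality give
\begin{equation}\label{ibp}
\Ef\frac1N\sum_i\big(\dv_iv_i+\beta F_i\cdot v_i\big)\le M^{1/2}\Big(\Ef\frac1N\sum_i|v_i|^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{exist}
Equation \eqref{sde} has a unique global solution in $\Sigma_N$, which is reversible for $\mu_N$. Let $\Phi_t$ be locally bounded functions on $\Sigma_N$, piecewise constant in $t$, with $\Ef\Phi_t\le M/4$ for all $t$ and $\psi$. Then
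\[
\Es_{\mu_N}\exp\Big(N\int_0^T\Phi_t(X(t))\,dt\Big)\le1 .
\]
\end{lemma}

\begin{proof}
The generator is $\mc L=\Delta-\beta N\nabla H_N\cdot\nabla$. Let $\ell=\min\ell_i$ be small. Consider the particles joined to a closest pair by chains with steps shorter than $K\ell$. The derivative of $N^2H_N$ under dilations of this cluster is at most $-c\ell^{-s}+C_N(K^{-s}\ell^{-s}+K\ell)$. Taking $K$ large in terms of $N$, we get $|\nabla H_N|\ge c_N\ell^{-s-1}$ for small $\ell$. Since $|\Delta H_N|\le C_N\ell^{-s-2}$ and $s>0$, $\mc LH_N$ is bounded above. Hence $H_N$ is a Lyapunov function and there are no collisions.

On a smooth relatively compact domain of $\Sigma_N$, with Dirichlet conditions, $\mc L$ and $\mc L+N\Phi_t$ are self-adjoint and nonpositive in $L^2(\mu_N)$. Reversibility and the last assertion follow from the Feynman--Kac formula by exhausting $\Sigma_N$.
\end{proof}

\begin{lemma}\label{count}
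For every $\delta>0$, $\displaystyle\lim_{r\to0}\limsup_{N\to\infty}\frac1N\log\mu_N\{\widehat h_r>2\delta\}=-\infty$.
\end{lemma}

\begin{proof}
Since $\mu_N\le e^{CN}dx$, we may take the points independent and uniform. If $\widehat h_r>2\delta$, then $h_{r,i}>\delta$ for at least $\delta N$ indices. Choose a set of indices $I$ by fair coin tossing. With probability at least $1/4$, such an $i$ belongs to $I$ and the particles outside $I$ contribute at least $\delta/2$ to $h_{r,i}$. Hence there are sets $I'\subset I$, $|I'|\ge\delta N/4$, such that this happens for all $i\in I'$. For fixed $I$, and given the particles outside $I$, these events are independent and have probability at most $Cr^{d-s}/\delta$. For small $r$ a union bound gives $3^N(Cr^{d-s}/\delta)^{\delta N/4}$.
\end{proof}

\subsection{The short range energy}
The main result of this section is the following.

\begin{proposition}\label{short}
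For each $\ve>0$ there is $K$ such that, for all sufficiently small $r$, all $N\ge N_0(\ve,r)$ and all $\psi$,
\[
\Ef h_r\le\ve A+K\,\Ef\widehat h_r .
\]
\end{proposition}

We use the optimal transport from $\pi^N$ to the Lebesgue measure. By Kantorovich duality it has the following form (see \cite{aha}). Let $\mc A\subset\R^d$ be the periodic set of all lifts of the particles. There is a periodic function $\kappa$ on $\mc A$ such that, with
\[
B(a,y)=\tfrac12|y-a|^2+\kappa(a)-\min_{a'\in\mc A}\big(\tfrac12|y-a'|^2+\kappa(a')\big)\ge0 ,
\]
each convex polytope $L_a=\{y:B(a,y)=0\}\subset a+[-\frac12,\frac12]^d$ has volume $1/N$. The mass of $a$ is spread over $L_a$. For all $a_3,a_4\in\mc A$ and $y_1,y_2\in\R^d$,
\begin{equation}\label{four}
(y_1-y_2)\cdot(a_3-a_4)=B(a_3,y_2)-B(a_3,y_1)+B(a_4,y_1)-B(a_4,y_2).
\end{equation}
In particular, if $y_1\in L_{a_1}$ and $y_2\in L_{a_2}$, then
\begin{equation}\label{mono}
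(y_1-y_2)\cdot(a_1-a_2)=B(a_1,y_2)+B(a_2,y_1)\ge0 .
\end{equation}
Let $T_i$ be the barycenter of $L_{x_i}$. Using nearby lifts for nearby particles, define
\[
\Gamma=\frac1{N^2}\sum_{0<|z_{ij}|<1/4}\frac{(T_i-T_j)\cdot z_{ij}}{|z_{ij}|^{s+2}} .
\]
All the terms of this sum are nonnegative.

\begin{lemma}\label{ot}
$\Ef\Gamma\le CA$.
\end{lemma}

\begin{proof}
Let $\Psi(x)$ be the minimum of $\frac12\sum_i\int|y-x_i|^2\lambda_i(dy)$ over the probability measures $\lambda_1,\dots,\lambda_N$ on $\R^d$ whose average projects onto the Lebesgue measure of $\T^d$. Then $|x|^2/2-\Psi$ is a supremum of affine functions on $\R^{dN}$, and $(T_i)$ is a subgradient. So the bounded periodic field $v_i=T_i-x_i$ satisfies $\sum_i\dv_iv_i\ge-dN$ in the sense of distributions. Inequality \eqref{ibp} still applies, because the density of $\psi^2\mu_N$ is a nonnegative test function. We conclude with \eqref{virial}.
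\end{proof}

\begin{lemma}\label{nn}
For $\delta\in(0,1)$, $r>0$ and $N\ge N_0(\delta,r)$, we have $\Ef h_{\rm nn}\le C\delta A+C\delta^{-1}\Ef\widehat h_r$.
\end{lemma}

\begin{proof}
The following quantities are attached to a particle $i$; derivatives are taken in $x_i$, and a bar denotes the average over $i$. For a unit vector $e$ put
\[
S=N+\sum_{j\ne i}\frac{\chi_{1/8}(z_{ij})}{|z_{ij}|^{s+2}},\quad
S_e=\sum_{j\ne i}\chi_{1/8}(z_{ij})\frac{(e\cdot z_{ij})^2}{|z_{ij}|^{s+4}},\quad
\lambda=S^{-\frac1{s+2}},\quad q=\frac{\lambda^{-s}}N .
\]
For large $N$ we have $\lambda\le\ell_i$, hence $h_{\rm nn}\le\bar q$ and $|\nabla S|+|\nabla S_e|\le CS/\lambda$. By subadditivity of $t\mapsto t^{s/(s+2)}$, $q\le h_{r,i}+o(1)$ as $N\to\infty$. Therefore
\begin{equation}\label{strong}
\mathbf 1\{q\ge\delta/2\}\le4\delta^{-1}(1\wedge h_{r,i}).
\end{equation}
When $q\ge\delta/2$ we have $\lambda\le\lambda_N:=(2/\delta N)^{1/s}$. Note that $N^{1/d}\lambda_N\to0$.

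\emph{Flat neighbourhoods.} Let $\zeta=\theta_1(S_e/S)\,\theta_2(q/\delta)$, where $\theta_1,\theta_2$ are smooth with values in $[0,1]$, $\theta_1=1$ on $[0,\frac1{16}]$, $\theta_1=0$ on $[\frac18,\infty)$, $\theta_2=0$ on $[0,\frac12]$ and $\theta_2=1$ on $[1,\infty)$. The function $\Xi=\lambda\zeta$ satisfies $\Xi\le\lambda_N$ and $|\nabla\Xi|\le C\mathbf 1\{q\ge\delta/2\}$. On its support,
\[
\partial_e(e\cdot F_i)\ge\frac{sc_s}N\big(S-(s+2)S_e\big)-C\ge\frac{sc_sS}{2N}-C .
\]
For $v_i=\Xi^2(e\cdot F_i)\,e$ it follows that
\[
\dv_iv_i+\beta F_i\cdot v_i\ge c\zeta^2q+\tfrac\beta2\Xi^2(e\cdot F_i)^2-C|\nabla\Xi|^2-C\lambda_N^2 .
\]
Since $|v_i|^2\le\lambda_N^2\Xi^2(e\cdot F_i)^2$, \eqref{ibp} and \eqref{strong} yield
\begin{equation}\label{flat}
\Ef\,\overline{\zeta^2q}\le C\lambda_N^2A+C\delta^{-1}\Ef\widehat h_r .
\end{equation}

\emph{Other neighbourhoods.} Use \eqref{flat} for each $e$ in a finite $\frac1{64}$-net of the sphere. As $|S_e-S_{e'}|\le2|e-e'|S$, it remains to consider the particles with $q\ge\delta$ and $S_e\ge S/32$ for every unit vector $e$. The cell $L_{x_i}$ contains a segment of length $cN^{-1/d}$; let $e$ be its direction. By \eqref{mono} the affine function $y\mapsto(y-T_j)\cdot z_{ij}$ is nonnegative on this convex cell. Its value at the barycenter is therefore at least $1/(d+1)$ times its maximum, so $(T_i-T_j)\cdot z_{ij}\ge cN^{-1/d}|e\cdot z_{ij}|$. Since $|z_{ij}|\ge\lambda$,
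\[
\frac1N\sum_{j:\,0<|z_{ij}|<1/4}\frac{(T_i-T_j)\cdot z_{ij}}{|z_{ij}|^{s+2}}\ge cN^{-1-1/d}\lambda S_e\ge\frac{c\,q}{N^{1/d}\lambda_N}.
\]
These particles contribute at most $CN^{1/d}\lambda_N\Gamma$ to $\bar q$, and those with $q<\delta$ contribute at most $\delta$. Lemma \ref{ot} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{short} for $s\ne1$]
Let $k=\lceil s\rceil$, so that $k-1<s<k\le d$. We prove that for every configuration, every $K\ge1$ and all small $r$,
\begin{equation}\label{meso}
h_r\le C\big(h_{\rm nn}+K^{-1}\Gamma+K^kr^{k-s}\big).
\end{equation}
In view of Lemmas \ref{ot} and \ref{nn}, this is enough.

Consider the dyadic cubes $Q$ of side $\varrho=\varrho_Q\le2r$ which contain $n_Q\ge2$ particles. There are finitely many of them. Put $m_Q=n_Q/N$, $e_Q=m_Q^2\varrho^{-s}$ and $\mathbf e=\sum_Qe_Q$. A pair with $\varrho/2\le|z_{ij}|<\varrho$ lies in two equal or touching cubes of side $\varrho$. The number of such pairs for which one of the cubes holds two particles or more is at most $C\sum_{\varrho_Q=\varrho}n_Q^2$. For given $i$ and $\varrho$ there are at most $3^d$ other pairs, and none if $\varrho\le\ell_i$. Thus $h_r\le C(\mathbf e+h_{\rm nn})$.

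Fix a small dyadic number $\delta$ and a large integer $n_0$, depending only on $d$ and $s$. Define the seminorm
\[
\|p\|_Q=n_Q^{-2}\sum_{x_i,x_j\in Q}|p\cdot z_{ij}| .
\]
Call $Q$ flat if $\|p\|_Q\le\delta\varrho|p|$ on some subspace of dimension $d-k+1$. We distinguish four kinds of cubes.

(a) The cubes with $n_Q\le n_0$ contribute at most $Cn_0h_{\rm nn}$ to $\mathbf e$, since $\sqrt d\,\varrho\ge\ell_i$ for $x_i\in Q$.

(b) The cubes with $m_Q\le(K\varrho)^k$ contribute at most $CK^kr^{k-s}$.

(c) Let $Q$ be flat, with $n_Q>n_0$. By Markov's inequality, half of its particles lie within distance $C\delta\varrho$ of an affine space of dimension $k-1$. They occupy at most $C\delta^{1-k}$ dyadic subcubes $Q'$ of side $\delta\varrho$. If $n_0$ is large in terms of $\delta$, at least $n_Q/4$ of them lie in subcubes with $n_{Q'}\ge2$. By the Schwarz inequality $\sum_{Q'}e_{Q'}\ge c\delta^{k-1-s}e_Q$. Choose $\delta$ so that this factor exceeds $2$. Then these cubes contribute at most $\mathbf e/2$.

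(d) Let $Q$ be not flat, with $m_Q>(K\varrho)^k$. By John's theorem $\|\cdot\|_Q^2$ is within a factor $d$ of a quadratic form. Diagonalizing this form, we find an orthogonal projection $\Pi$ of rank $k$ with $\|p\|_Q\ge c\delta\varrho|\Pi p|$ for all $p$. Take $y_1,\dots,y_4$ independent and uniform in $\Omega=\bigcup_{x_i\in Q}L_{x_i}$, and let $a_1,\dots,a_4$ be the corresponding particles. Put
\[
t=\Es\,(y_1-y_2)\cdot(a_1-a_2)=n_Q^{-2}\sum_{x_i,x_j\in Q}(T_i-T_j)\cdot z_{ij}.
\]
By \eqref{mono}, each of the four values of $B$ in \eqref{four} has mean $t/2$. Hence $\Es\|y_1-y_2\|_Q\le2t$. The set $\Omega$ has volume $m_Q$ and bounded diameter, so $\Es|\Pi(y_1-y_2)|\ge cm_Q^{1/k}\ge cK\varrho$. Thus $t\ge cK\varrho^2$, that is,
\[
e_Q\le\frac C{KN^2}\sum_{x_i,x_j\in Q}\frac{(T_i-T_j)\cdot z_{ij}}{\varrho^{s+2}} .
\]
These cubes contribute at most $C\Gamma/K$. This proves \eqref{meso}.
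\end{proof}

\begin{proof}[Proof of Proposition \ref{short} for $s=1$]
Here $d=2$. Let $\omega(z)=\chi_{1/8}(z)/|z|$ and $w(z)=z\,\omega(z)$, with $w(0)=0$. The periodic field $w$ satisfies $(w(x)-w(y))\cdot(x-y)\ge-C|x-y|^2$ and $\dv w\ge\omega-C$. Moreover $\dv(\omega w)$ is bounded outside the origin, because $z/|z|^2$ is divergence free there. Take
\[
v_i=\frac1{N^2}\sum_{j\ne l}\omega(z_{lj})\,w(z_{ij}).
\]
Then $|v_i|\le h$, and \eqref{virial} gives $N^{-1}\sum_iF_i\cdot v_i\ge-Ch^2$. In $\dv_iv_i$ the terms with $j=i$ vanish and those with $l=i$ are bounded. Hence \eqref{ibp} yields
\[
\Ef\frac1N\sum_jR_j\le CA,\qquad R_j=\frac1{N^2}\sum_{\substack{i,l\ne j\\ i\ne l}}\omega(z_{ij})\,\omega(z_{lj}).
\]
For $r<1/8$ we have $h_{r,j}^2\le R_j+h_{r,j}/(N\ell_j)$. Distinguishing the cases $h_{r,j}\le K$ and $h_{r,j}>K$, we obtain for $K\ge1$
\[
h_r\le K\widehat h_r+\frac1{KN}\sum_jR_j+h_{\rm nn}.
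\]
We conclude with Lemma \ref{nn}.
\end{proof}

\section{Properties of the rate functional}\label{sec4}

\subsection{Profiles with finite slope}
Write $D(\rho)=\int\rho|E_\rho|^2$.

\begin{proposition}\label{reg}
Let $\mc S(\pi)<\infty$. Then $\pi$ has a density $\rho\in W^{1,1}\cap L^p$ for some $p>d/(2\alpha)$, and $\mc G(\pi,V)=\int J(\rho)\cdot V$. Moreover
\begin{equation}\label{split}
\mc S(\pi)=\int\frac{|\nabla\rho|^2}\rho+2\beta[\rho]_{1-\alpha}^2+\beta^2D(\rho).
\end{equation}
As $t\to0$, $D(P_t\rho)\to D(\rho)$ and $P_t\rho\,P_tE_\rho\to\rho E_\rho$ in $L^1$.
\end{proposition}

We start with the monotonicity formula. For $\eta>0$ let $v_\eta(x)=x(|x|^2+\eta^2)^{-s/2}$.

\begin{lemma}\label{pos}
Let $\sigma$ be a compactly supported positive measure on $\R^d$ with $\iint|x-y|^{-s}d\sigma d\sigma<\infty$. Then
\[
\iint\frac{(v_\eta(x)-v_\eta(y))\cdot(x-y)}{|x-y|^{s+2}}\,\sigma(dx)\sigma(dy)\ge0 .
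\]
\end{lemma}

\begin{proof}
The kernel and its mollifications are bounded by $C_\eta|x-y|^{-s}$, so we may assume that $\sigma$ is smooth. The integral then equals $-\frac2s\int\sigma\,v_\eta\cdot\nabla_xu(\cdot,0)$, where
\[
u(x,z)=\int(|x-y|^2+z^2)^{-s/2}\sigma(y)\,dy,\qquad z\ge0 .
\]
This is the extension of \cite{cs}. With $a=s+1-d\in(-1,1)$, it solves $\dv(z^a\nabla u)=0$ for $z>0$, and $-z^a\partial_zu\to c\,\sigma$ as $z\to0$.

Put $r=|(x,z)|$, $f(r)=(r^2+\eta^2)^{-s/2}$ and $Y=f(r)(x,z)$. Multiply the equation by $Y\cdot\nabla u$ and integrate by parts. The boundary terms containing the last component of $Y$ are $O(z^{1-|a|})$ and disappear. Since $z^{-a}\dv(z^aY)=(s+2)f+rf'$, we get
\[
-c\int\sigma\,v_\eta\cdot\nabla_xu=\int_{z>0}z^a\Big(\tfrac12(sf+rf')|\nabla u|^2-rf'|\partial_ru|^2\Big).
\]
Both $sf+rf'$ and $-f'$ are nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reg}]
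By the Riesz theorem, $\mc G(\pi,V)=\<\pi,\phi\cdot V\>$ for a field $\phi$ with $\<\pi,|\phi|^2\>=\mc S(\pi)$. In this proof the constants may depend on $\pi$.

\emph{Step 1.} We claim that
\begin{equation}\label{kato}
\omega(R):=\sup_{x_0}\int_{|x-x_0|<R}|x-x_0|^{-s}\pi(dx)\to0\quad\text{as }R\to0 .
\end{equation}
Take $x_0$ as the origin and $R\le1/64$. Let $V=\chi_Rv_\eta$ and
\[
I_\eta=\int_{B_{2R}}(|x|^2+\eta^2)^{-s/2}d\pi,\qquad \Theta=\Theta(x_0,R)=\int\frac{R\,\pi(dy)}{(R+|y|)^{s+1}} .
\]
We have $R^{-s}\pi(B_{4R})\le C\Theta$, $\<\pi,\dv V\>\ge(d-s)I_\eta-C\Theta$ and $\<\pi,|V|^2\>\le CR^{2-s}I_\eta$.

In the double integral of $\mc G(\pi,V)$, consider first the pairs in $B_{4R}\times B_{4R}$. The field $v_\eta-V$ has Lipschitz constant at most $CR^{-s}$. By Lemma \ref{pos}, the singular part of $g$ gives at least $-CR^{-s}\mc H(\pi|_{B_{4R}})$. The smooth part of $g$ and the remaining pairs give at most $CR^{-1}\Theta\<\pi,|V|\>$ in absolute value. Altogether
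\[
I_\eta\le C\Big(\Theta+R^{-s}\mc H(\pi|_{B_{4R}})+R^{-1}\Theta\<\pi,|V|\>+R^{1-s/2}I_\eta^{1/2}\Big).
\]
Take first $R=1/64$. Since $\<\pi,|V|\>\le CI_\eta^{1/2}$, $I_\eta$ is bounded uniformly in $\eta$ and $x_0$. So the potential $\int|\cdot-y|^{-s}\pi(dy)$ is bounded. For every $R$ this gives $\mc H(\pi|_{B_{4R}})\le C\pi(B_{4R})$ and $\<\pi,|V|\>\le CR$. Letting $\eta\to0$,
\[
\int_{|x-x_0|<R}|x-x_0|^{-s}\pi(dx)\le C\big(\Theta(x_0,R)+R^{1-s/2}\big).
\]
The right side is continuous in $x_0$. It tends to zero with $R$ for each $x_0$, by dominated convergence. The left side increases with $R$. Hence \eqref{kato} follows by compactness.

\emph{Step 2.} Let $\nabla\varphi$ be the optimal map from $P_t\pi$ to the Lebesgue measure. By \cite{ce}, $\varphi$ is smooth and convex, $\det\nabla^2\varphi=P_t\pi$, and $\nabla\varphi-x$ is periodic and bounded by $\sqrt d$. The field $V=P_t(\nabla\varphi-x)$ satisfies $(V(x)-V(y))\cdot(x-y)\ge-|x-y|^2$. Therefore $\<\pi,\dv V\>\le\mc G(\pi,V)+C\le C$. As $\Delta\varphi\ge d\,(P_t\pi)^{1/d}$, we get $\int(P_t\pi)^{1+1/d}\le C$ uniformly in $t$. So $\pi$ has a density $\rho\in L^{1+1/d}$.

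\emph{Step 3.} Let $K_R=c_s\chi_{R/2}\nabla|z|^{-s}$, so that $\nabla g-K_R$ is smooth. Define the stress tensor
\[
\Sigma(f_1,f_2)(x)=-\int_0^{1/2}\!d\theta\int K_R(z)\otimes z\;f_1(x+(1-\theta)z)\,f_2(x-\theta z)\,dz .
\]
Write $V(x)-V(y)$ as the integral of $\nabla V$ along a segment and use the symmetry between $x$ and $y$. The equation $\mc G(\pi,V)=\<\pi,\phi\cdot V\>$ becomes $\nabla\rho+\beta\dv\Sigma(\rho,\rho)=\rho\phi_R$ with $\phi_R\in L^2(\rho)$. Thus
\begin{equation}\label{lin}
\rho+\beta\,\mc T\Sigma(\rho,\rho)=f_R:=1+\Delta^{-1}\dv(\rho\phi_R),
\end{equation}
where $\mc T=\Delta^{-1}\dv\dv$ is bounded on $L^p$ for $1<p<\infty$.

For fixed $\theta\in(0,1)$, the operator
\[
f\mapsto\int_{B_R}|z|^{-s}\rho(\cdot+(1-\theta)z)\,f(\cdot-\theta z)\,dz
\]
has norm at most $\omega(R)$ on $L^1$ and at most $(1-\theta)^{-2\alpha}\omega(R)$ on $L^\infty$. On $L^q$ with $q\le2$ its norm is then at most $(1-\theta)^{-\alpha}\omega(R)$, which is integrable in $\theta$. Hence
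\begin{align*}
\|\Sigma(\rho,f)\|_p&\le C\omega(R)\|f\|_p\qquad(1\le p\le\infty),\\
\|\Sigma(f,\rho)\|_q&\le C\omega(R)\|f\|_q\qquad(1\le q\le2).
\end{align*}

Suppose that $\rho\in L^p$ with $1-\frac2d<\frac1p<1$, and let $\frac1q=\frac12+\frac1{2p}$. Then $\rho\phi_R\in L^q$ and $f_R\in W^{1,q}\subset L^{p'}$, where $\frac1{p'}=\frac1q-\frac1d$. For small $R$, the operator $\mathrm{Id}+\beta\mc T\Sigma(\rho,\cdot)$ is inverted by the same Neumann series on $L^p$ and on $L^{p'}$. So $\rho\in L^{p'}$. Starting from Step 2 and iterating, we find that $\rho\in L^p$ whenever $\frac1p>1-\frac2d$. Some such $p$ exceeds $d/(2\alpha)$, because $s<2$.

Next let $\delta_yf=f(\cdot+y)-f$. We have
\[
\delta_y\Sigma(\rho,\rho)=\Sigma(\delta_y\rho,\rho)+\Sigma(\rho(\cdot+y),\delta_y\rho).
\]
For small $R$, \eqref{lin} then gives $\|\delta_y\rho\|_q\le2\|\delta_yf_R\|_q$. Hence $\rho\in W^{1,q}$ whenever $\frac1q>1-\frac1d$.

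\emph{Step 4.} Since $g\in L^a$ for $a<d/s$ and $s<2$, Young's inequality gives $E_\rho=-g*\nabla\rho\in L^{p_1}$ for some finite $p_1>d$. We can choose $p,q$ in Step 3 with $\frac2{p_1}+\frac1p\le1$ and $\frac1{p_1}+\frac1q\le1$. The two convergence statements follow. So do the identities $\mc G(\pi,V)=\int J(\rho)\cdot V$ and $-\int E_\rho\cdot\nabla\rho=[\rho]_{1-\alpha}^2$, which hold for $P_t\rho$. Thus $\rho\phi=\beta\rho E_\rho-\nabla\rho$, and \eqref{split} is obtained by expanding $\int\rho|\phi|^2$.
\end{proof}

\subsection{A cubic inequality and a commutator}
Put $\vartheta=(1+4\alpha)/6$ and $n_\rho(t)=t^\vartheta\|\nabla P_t\rho\|_3$.

\begin{proposition}\label{cubic}
If $\mc S(\rho)<\infty$, then $\sup_{t>0}n_\rho(t)^3\le CD(\rho)$, where $C$ depends only on $d$ and $s$. Moreover $n_\rho(t)\to0$ as $t\to0$.
\end{proposition}

\begin{proof}
Let $\ve=\sqrt t$. With $p$ as in Proposition \ref{reg},
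\[
n_\rho(t)^3\le\ve^{1+4\alpha}\|\nabla P_t\rho\|_\infty\|\nabla P_t\rho\|_2^2\le C\ve^{2\alpha-d/p}\|\rho\|_p[\rho]_{1-\alpha}^2\to0 .
\]
By the same proposition, it is enough to prove the inequality for smooth $\rho$.

For $0<\delta\le\ve^{2-2\alpha}$ let $L=\Lambda-\delta\Delta$, and let $L^{-1}$ be its inverse on the nonzero Fourier modes. For $0\le\sigma\le\rho$ put
\[
E=-\nabla L^{-1}\sigma,\quad a=\nabla P_t\sigma=-LP_tE,\quad D_\delta(\sigma)=\int\sigma|E|^2,\quad \mc N(\sigma)=\ve^{1+4\alpha}\int|a|^3 .
\]
The fields $E$ are bounded in $W^{1,p}$ for every finite $p$. Hence, for $\kappa>0$, the functional $D_\delta-\kappa\mc N$ is weak-$*$ continuous and has a minimizer $\sigma$. We show that $\mc N(\sigma)=0$ if $\kappa=\kappa(d,s)$ is small. The minimum is then nonnegative, so $\kappa\mc N(\rho)\le D_\delta(\rho)$, and it remains to let $\delta\to0$.

We may assume $\sigma\ne0$. The first variations of $D_\delta$ and $\mc N$ are the continuous functions
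\[
Z=|E|^2+2L^{-1}\dv(\sigma E),\qquad Y=-3\ve^{1+4\alpha}\dv P_t(|a|a).
\]
Decreasing $\sigma$ is an admissible variation, so $Z\le\kappa Y$ on the support of $\sigma$. We claim that this inequality holds everywhere.

Let $k(z)=c\,\ve^{2\alpha}(\ve+|z|)^{-d-2\alpha}$, normalized to be a probability density on $\R^d$. By scaling,
\[
|Lp_t|+\ve|L\nabla p_t|\le C\ve^{-2\alpha}k,\qquad\ve|\nabla p_t|\le Ck,\qquad k*k\le Ck .
\]
As $\int Lp_t=0$, we have $|a|^2\le C\ve^{-4\alpha}k*|E-e|^2$ for every constant vector $e$. Choosing $e=E(x)$,
\begin{equation}\label{LY}
|LY(x)|\le C\ve^{2\alpha}(k*|a|^2)(x)\le C\,\Upsilon(x),\qquad \Upsilon(x)=\int_{\R^d}\frac{|E(x)-E(y)|^2}{|x-y|^{d+2\alpha}}\,dy .
\end{equation}
Outside the support of $\sigma$, the elliptic operator $L$ annihilates $E$ and $L^{-1}\dv(\sigma E)$, and these functions are smooth there. At such points the integral formula for $\Lambda$ gives
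\[
LZ=L|E|^2=-2\delta|\nabla E|^2-c\,\Upsilon .
\]
By \eqref{LY}, $L(Z-\kappa Y)\le0$ outside the support if $\kappa$ is small. If $Z-\kappa Y$ had a positive maximum, it would be attained outside the support. The function would not be constant, so $L(Z-\kappa Y)>0$ at that point. This proves the claim.

We have $\int\sigma Z=3D_\delta$ and $\int\sigma Y=3\mc N$, hence $D_\delta\le\kappa\mc N$. Now integrate $Z\le\kappa Y$ against $k*\sigma$. With $D'=\int\sigma\,k*|E|^2$, we get
\[
D'+2\int\sigma E\cdot(k*E)\le3\kappa\ve^{1+4\alpha}\int|a|a\cdot(k*a)\le3\kappa\mc N .
\]
By Jensen's inequality, the second term on the left is at least $-2D_\delta-D'/2$. Thus $D'\le10\kappa\mc N$. On the other hand $|a|\le C\ve^{-1}k*\sigma$, so
\[
\mc N\le C\int(k*\sigma)(k*|E|^2)\le CD'\le C\kappa\mc N .
\]
For small $\kappa$ this forces $\mc N=0$.
\end{proof}

Define the commutator and its weighted norm by
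\[
\mathsf C_\tau(\rho)=P_\tau(\rho E_\rho)-P_\tau\rho\,P_\tau E_\rho,\qquad \mc R_\tau(\rho)=\int\frac{|\mathsf C_\tau(\rho)|^2}{P_\tau\rho}.
\]

\begin{proposition}\label{comm}
If $\mc Q(\pi)<\infty$, then $\int_0^T\mc R_\tau(\pi_t)\,dt\to0$ as $\tau\to0$.
\end{proposition}

\begin{proof}
Let $\mc S(\rho)<\infty$ and $n_*=\sup_tn_\rho(t)$. We prove that
\begin{equation}\label{cb}
\mc R_\tau(\rho)^{1/2}\le Cn_*\int_0^\tau\Big(\frac t\tau\Big)^cn_\rho(t/2)^{1/2}\,\frac{dt}t .
\end{equation}
By Proposition \ref{cubic} and \eqref{split}, this gives $\mc R_\tau\le C\mc S$ and $\mc R_\tau(\rho)\to0$. The result then follows by dominated convergence. Since $n_{P_\delta\rho}\le n_\rho$, Proposition \ref{reg} allows us to take $\rho$ smooth and positive in \eqref{cb}.

Write $f_t=P_t\rho$ and $\mathsf m(t)=\|\nabla f_t/\sqrt{f_t}\|_6$. As in \cite{lv}, we use
\[
\int f^{-3}|\nabla f|^6=\tfrac12\int f^{-2}\dv(|\nabla f|^4\nabla f).
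\]
With H\"older's inequality this gives
\begin{equation}\label{m}
\mathsf m(t)^2\le C\|\nabla^2f_t\|_3\le Ct^{-\vartheta-1/2}n_\rho(t/2).
\end{equation}
Differentiate $P_{\tau-t}(P_t\rho\,P_tE_\rho)$ in $t$, as in \cite{io}, and use $E_\rho=-c\int_0^\infty u^{\alpha-1}\nabla P_u\rho\,du$. We obtain
\[
\mathsf C_\tau=-2c\int_0^\tau\!dt\int_0^\infty\!du\;u^{\alpha-1}X_{t,u},\qquad X_{t,u}=\sum_lP_{\tau-t}\big(\partial_lf_t\,\nabla P_u\partial_lf_t\big).
\]
Let $w$ be a field with $\int f_\tau|w|^2\le1$. Put $\tilde w=P_{\tau-t}w$ and $\bar w=(P_{\tau-t}|w|^2)^{1/2}$. Then $\int f_t\bar w^2\le1$, so $\|\bar w\nabla f_t\|_{3/2}\le\mathsf m(t)$. A first bound follows:
\begin{equation}\label{A}
\Big|\int X_{t,u}\cdot w\Big|\le C\,\mathsf m(t)\,n_*(t+u)^{-\vartheta-1/2}.
\end{equation}
For a second one, let $t\le\tau/2$. Since $\nabla p_u$ is odd,
\[
\int X_{t,u}\cdot w=\frac12\sum_l\int_{\T^d}\int_{\R^d}\partial_lf_t(y)\,\partial_lf_t(y-z)\,\nabla p_u(z)\cdot\big(\tilde w(y)-\tilde w(y-z)\big)\,dz\,dy .
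\]
The $L^2$ distance between $\sqrt{p_{\tau-t}}$ and its translate by $z$ is at most $C|z|\tau^{-1/2}$. By the Schwarz inequality,
\[
|\tilde w(y)-\tilde w(y-z)|\le C|z|\tau^{-1/2}\big(\bar w(y)+\bar w(y-z)\big).
\]
As $\int|z||\nabla p_u|\,dz$ does not depend on $u$,
\begin{equation}\label{B}
\Big|\int X_{t,u}\cdot w\Big|\le C\,\mathsf m(t)\,n_*\tau^{-1/2}t^{-\vartheta}.
\end{equation}
Use \eqref{B} when $t\le\tau/2$ and $u\le\sqrt{t\tau}$, and \eqref{A} otherwise. Since $\alpha-\vartheta-\frac12=\frac{\alpha-2}3<0$, the integral in $u$ is at most
\[
C\,\mathsf m(t)\,n_*\,t^{(\alpha-2)/3}\big((t/\tau)^{(1-\alpha)/2}+(t/\tau)^{(2-\alpha)/6}\big).
\]
Finally $\frac{\alpha-2}3-\frac\vartheta2-\frac14=-1$. So \eqref{cb} follows from \eqref{m} by taking the supremum over $w$.
\end{proof}

\subsection{Representation and uniqueness}
Suppose that $\mc J^\gamma(\W,\pi)<\infty$, and write $\pi_t=\rho_t\,dx$ and $E_t=E_{\rho_t}$ for a.e.\ $t$. By the Riesz theorem there is a unique $U\in L^2(\pi_t\,dt)$ such that $\mathbf L_V=\int_0^T\<\pi_t,U_t\cdot V_t\>\,dt$ for all $V$. We call $U$ the \emph{control} of the path. By Proposition \ref{reg},
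\begin{equation}\label{rep}
\partial_t\W=-\nabla\rho+\rho(\beta E+U),\qquad\mc J^\gamma(\W,\pi)=\frac14\int_0^T\!\!\int\rho|U|^2 .
\end{equation}

\begin{definition}
A path with $\mc J^\gamma<\infty$ is \emph{regular} if its control $U$ and its field $E$ belong to $L^2([0,T],C(\T^d,\R^d))$.
\end{definition}

\begin{lemma}\label{uniq}
Let $\gamma$ be bounded. A path with $\mc J^\gamma<\infty$ which has the same control as a regular path coincides with it.
\end{lemma}

\begin{proof}
Let $\rho,E$ refer to the first path and $\bar\rho,\bar E$ to the regular one. By \eqref{split}, both densities are in $L^2([0,T],H^{1-\alpha})$. Write $P=P_\tau$. The continuity equation and \eqref{rep} give
\[
\frac12\frac d{dt}[P\rho]_{-\alpha}^2\le-\int\big(\beta P\rho\,PE+\beta\mathsf C_\tau+P(\rho U)\big)\cdot PE\le C\mc R_\tau(\rho)+C\int\rho|U|^2 .
\]
By Proposition \ref{comm}, $\sup_t[\rho_t]_{-\alpha}<\infty$. The same holds for $\bar\rho$.

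Let $w=\rho-\bar\rho$, $e=E-\bar E$ and $b=\beta\bar E+U$. Then
\[
\frac12\frac d{dt}[Pw]_{-\alpha}^2=-[Pw]_{1-\alpha}^2-\int P(\beta\rho e+wb)\cdot Pe .
\]
We have $P(\rho e)=P\rho\,Pe+\mathsf C_\tau(\rho)-\mathsf C'_\tau$, where $\mathsf C'_\tau=P(\rho\bar E)-P\rho\,P\bar E$. So the right side is at most
\[
-[Pw]_{1-\alpha}^2+\tfrac\beta4\mc R_\tau(\rho)+\big(\beta\|\mathsf C'_\tau\|_2+\|b\|_\infty\|w\|_2\big)\|e\|_2 .
\]
By interpolation,
\[
\|w\|_2\le[w]_{-\alpha}^{1-\alpha}[w]_{1-\alpha}^\alpha,\qquad\|e\|_2=[w]_{1-2\alpha}\le[w]_{-\alpha}^\alpha[w]_{1-\alpha}^{1-\alpha}.
\]
For a.e.\ $t$, $\|\mathsf C_\tau'\|_2$ tends to zero and is at most $2\|\bar E\|_\infty\|\rho\|_2$. The same interpolation shows that $\|\bar E\|_\infty\|\rho\|_2\|e\|_2$ is integrable in time. Integrating and letting $\tau\to0$,
\[
\tfrac12[w_t]_{-\alpha}^2\le\int_0^t\big(\|b\|_\infty[w]_{-\alpha}[w]_{1-\alpha}-[w]_{1-\alpha}^2\big)\le\tfrac14\int_0^t\|b\|_\infty^2[w]_{-\alpha}^2 .
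\]
Gronwall's lemma gives $w=0$, and the currents agree by \eqref{rep}.
\end{proof}

\section{Large deviations upper bound}\label{sec5}

A sequence $(\Qb_N)$ of laws on $C([0,T],\Sigma_N)$, possibly defined only along a subsequence, is called \emph{moderate} if
\[
\|d\Qb_N/d\Pb_{\mu_N}\|_{L^2(\Pb_{\mu_N})}\le e^{C_0N}
\]
for some $C_0$. Then $\Qb_N(\cdot)\le e^{C_0N}\Pb_{\mu_N}(\cdot)^{1/2}$, and the relative entropy $\mathrm{Ent}(\Qb_N|\Pb_{\mu_N})$ is at most $2C_0N$.

We use Girsanov's theorem under a finite entropy condition \cite{le}. It provides adapted processes $b_i$ such that, under $\Qb_N$,
\[
dX_i=(\beta F_i+b_i)\,dt+\sqrt2\,d\widetilde B_i
\]
with independent Brownian motions $\widetilde B_i$. Moreover, whenever $\Qb_N\ll\Pb_\nu$,
\begin{equation}\label{ent}
\mathrm{Ent}(\Qb_N|\Pb_\nu)=\mathrm{Ent}(\Qb_{N,0}|\nu)+N\,\Es_{\Qb_N}\mathsf A_N,\qquad \mathsf A_N=\frac1{4N}\sum_i\int_0^T|b_i|^2dt ,
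\end{equation}
where $\Qb_{N,0}$ is the initial law. In particular $\Es_{\Qb_N}\mathsf A_N\le2C_0$. As in \cite{bdf}, we identify the limits of these controlled systems.

\begin{proposition}\label{limit}
Under a moderate sequence, the laws of $(\W^N,\pi^N,\mathsf A_N)$ are tight. Every limit satisfies $\mc J^{\pi_0}(\W,\pi)\le\mathsf A$ almost surely. If $b_i=U_t(X_i)$ with $U\in L^2([0,T],C(\T^d,\R^d))$, then $U$ is the control of $(\W,\pi)$.
\end{proposition}

\begin{proof}
\emph{Tightness.} Since $\mu_N\{h>\lambda\}\le e^{CN-c\lambda N}$, the expectations $\Es_{\Qb_N}h^2(X(t))$ are bounded uniformly in $N$ and $t$. For a smooth field $V$,
\begin{equation}\label{ito}
\<\W^N_t,V\>=\int_0^t\Big(\mc G(\pi^N_u,V)+\frac1N\sum_ib_i\cdot V(X_i)\Big)du+\frac{\sqrt2}N\sum_i\int_0^tV(X_i)\cdot d\widetilde B_i .
\end{equation}
By Doob's inequality, applied to each Fourier mode, the martingale tends to zero in $C([0,T],H^{-m})$. We have $|\mc G(\pi^N,V)|\le Ch\|V\|_{C^1}$. Hence the time integral is bounded in probability in $C^{1/2}([0,T],H^{-m'})$ for $1+d/2<m'<m$. So $\W^N$ is tight. The couple satisfies the continuity equation exactly, so $\pi^N$ is tight too. We pass to a convergent subsequence. The limit belongs to $\mathfrak A_{\pi_0}$, and $\int_0^T\mc H(\pi_t)\,dt<\infty$ almost surely by Fatou's lemma.

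\emph{The interaction term.} If $\Phi$ is as in Lemma \ref{exist}, then
\begin{equation}\label{fk}
\Qb_N\Big[\int_0^T\Phi_t(X(t))\,dt>2C_0+1\Big]\le e^{-N/2}.
\end{equation}
By Proposition \ref{short}, this applies to $\Phi=(h_r-\ve h^2-K\widehat h_r)/4\ve$. By Lemma \ref{count}, $\Es_{\Qb_N}\int_0^T\widehat h_r\,dt$ tends to zero when $N\to\infty$ and then $r\to0$. Since $\ve$ is arbitrary, $\int_0^Th_r\,dt\to0$ in probability in the same limit.

Define $\mc G_r$ as $\mc G$, with $\nabla g$ replaced by $(1-\chi_{r/2})\nabla g$. It is continuous in $\pi$. It converges to $\mc G$ on measures with $\mc H<\infty$, with a bound $C_V\mc H$, and $|\mc G-\mc G_r|(\pi^N,V)\le C_Vh_r$. Therefore $\int_0^T\mc G(\pi^N_t,V_t)\,dt$ converges in law to $\int_0^T\mc G(\pi_t,V_t)\,dt$, jointly with $(\W^N,\pi^N,\mathsf A_N)$. This holds for $V$ smooth in space, and either smooth or piecewise constant in time.

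\emph{The energy estimate.} Let $V$ be piecewise constant in time. By \eqref{ibp}, we may use \eqref{fk} with $\Phi_t=\mc G(\pi^N,V_t)-\<\pi^N,|V_t|^2\>$. Hence, almost surely,
\[
\int_0^T\big(\mc G(\pi_t,V_t)-\<\pi_t,|V_t|^2\>\big)\,dt\le2C_0+1 .
\]
Take the supremum over the step functions with rational jump times and with values in a countable $C^1$-dense set of smooth fields. This supremum equals $\mc Q(\pi)/4$, so $\mc Q(\pi)<\infty$.

\emph{Conclusion.} For $V$ smooth in space and time, \eqref{ito} gives
\[
\mathbf L_V(\W^N,\pi^N)=\frac1N\sum_i\int_0^Tb_i\cdot V_t(X_i)\,dt+o(1)\le\mathsf A_N+\int_0^T\<\pi^N_t,|V_t|^2\>\,dt+o(1)
\]
in probability. We pass to the limit for a countable dense family of fields $V$. The inequality gives $\mc J^{\pi_0}\le\mathsf A$, and the equality gives the last assertion.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Suppose that, along a subsequence, $-N^{-1}\log\Pb_{\nu_N}[(\W^N,\pi^N)\in\mc C]$ tends to a finite number $a$. Let $\Qb_N$ be $\Pb_{\nu_N}$ conditioned on this event. By \eqref{init} the sequence is moderate, and by \eqref{ent} $\limsup\Es_{\Qb_N}\mathsf A_N\le a$. A limit given by Proposition \ref{limit} is carried by $\mc C$. It satisfies $\pi_0=\gamma$, $\mc J^\gamma\le\mathsf A$ and $\Es\mathsf A\le a$. Hence $\inf_{\mc C}\mc J^\gamma\le a$.
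\end{proof}

\section{Large deviations lower bound}\label{sec6}

We prove the bound near regular paths, and then show that these paths are dense for $\mc J^\gamma$.

\begin{lemma}\label{low}
If $(\W,\pi)$ is regular and $\mc O$ is an open neighbourhood of it, then
\[
\liminf_{N\to\infty}\frac1N\log\Pb_{\nu_N}\big[(\W^N,\pi^N)\in\mc O\big]\ge-\mc J^\gamma(\W,\pi).
\]
\end{lemma}

\begin{proof}
Let $U$ be the control, and define $\Qb_N$ by
\[
\frac{d\Qb_N}{d\Pb_{\nu_N}}=\exp\sum_i\Big(\frac1{\sqrt2}\int_0^TU_t(X_i)\cdot dB_i-\frac14\int_0^T|U_t(X_i)|^2dt\Big).
\]
This sequence is moderate, because $\int_0^T\|U_t\|_\infty^2dt<\infty$, and $b_i=U_t(X_i)$. By Proposition \ref{limit} and Lemma \ref{uniq}, $(\W^N,\pi^N)\to(\W,\pi)$ in $\Qb_N$-probability. By \eqref{ent} and \eqref{rep}, $N^{-1}\mathrm{Ent}(\Qb_N|\Pb_{\nu_N})\to\mc J^\gamma(\W,\pi)$. We conclude with the inequality
\[
-\Qb_N(\Omega)\log\Pb_{\nu_N}(\Omega)\le\mathrm{Ent}(\Qb_N|\Pb_{\nu_N})+\log2 ,
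\]
valid for every event $\Omega$.
\end{proof}

\begin{theorem}\label{dense}
Let $\gamma$ be bounded and $\mc J^\gamma(\W,\pi)<\infty$. There are regular paths $(\W^\tau,\pi^\tau)$ which converge to $(\W,\pi)$ in $\mc X$ as $\tau\to0$ and satisfy
\[
\limsup_{\tau\to0}\mc J^\gamma(\W^\tau,\pi^\tau)\le\mc J^\gamma(\W,\pi).
\]
\end{theorem}

\begin{proof}
Consider first $(P_\tau\W,P_\tau\pi)$, which starts from $P_\tau\gamma$. Its density is smooth in space and bounded below, uniformly in time. Its energy is therefore finite and its field $P_\tau E$ is bounded. By \eqref{rep}, its control is
\[
U^\tau=\frac{P_\tau(\rho U)+\beta\,\mathsf C_\tau(\rho)}{P_\tau\rho}.
\]
We have $\|U^\tau_t\|_\infty^2\le C(\tau)\big(1+D(\rho_t)+\int\rho_t|U_t|^2\big)$, so the path is regular. By the Schwarz inequality, $|P_\tau(\rho U)|^2\le P_\tau\rho\,P_\tau(\rho|U|^2)$. Hence
\begin{equation}\label{moll}
\mc J^{P_\tau\gamma}(P_\tau\W,P_\tau\pi)^{1/2}\le\mc J^\gamma(\W,\pi)^{1/2}+\frac\beta2\Big(\int_0^T\mc R_\tau(\rho_t)\,dt\Big)^{1/2}.
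\end{equation}
The last term tends to zero by Proposition \ref{comm}.

To restore the initial profile we follow the heat flow during a time $\tau$:
\[
(\W^\tau_t,\pi^\tau_t)=\begin{cases}\big(-\int_0^t\nabla P_u\gamma\,du,\ P_t\gamma\big),&0\le t\le\tau,\\[2pt]
\big(\W^\tau_\tau+P_\tau\W_{t-\tau},\ P_\tau\pi_{t-\tau}\big),&\tau\le t\le T.\end{cases}
\]
These paths belong to $\mathfrak A_\gamma$ and converge to $(\W,\pi)$. On $[0,\tau]$ the control is $-\beta E_{P_t\gamma}$, and
\[
\|E_{P_t\gamma}\|_\infty\le C\|\gamma\|_\infty\int_0^\infty u^{\alpha-1}(t+u)^{-1/2}e^{-cu}\,du\le Ct^{(\alpha-1)/2}.
\]
Moreover $\int_0^\tau\!\int|\nabla P_t\gamma|^2/P_t\gamma\le\int\gamma\log\gamma$. So the paths have finite energy and are regular. The interval $[0,\tau]$ adds at most $C\tau^\alpha$ to the cost.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The lower bound follows from Lemma \ref{low} and Theorem \ref{dense}.

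Let $\xi_n\in\mc X$ satisfy $\mc J^\gamma(\xi_n)\le a$. By the lower bound, there are $N_n\uparrow\infty$ such that the ball of radius $1/n$ around $\xi_n$ has probability at least $e^{-N_n(a+1/n)}$. The laws conditioned on these balls form a moderate sequence. By Proposition \ref{limit}, the laws of the couple converge along a subsequence. The points $\xi_n$ then converge along this subsequence to some $\xi$, and the limit law is $\delta_\xi$. The same proposition and \eqref{ent} give $\mc J^\gamma(\xi)\le a$. So the level sets are compact.
\end{proof}

\section{The empirical density and the stationary process}\label{sec7}

\begin{proof}[Proof of Theorem \ref{dens}]
By the contraction principle, it is enough to check that $\mc I^\gamma(\pi)=\inf_\W\mc J^\gamma(\W,\pi)$. Taking $V=\nabla G$ and using the continuity equation gives $\mc I^\gamma(\pi)\le\mc J^\gamma(\W,\pi)$.

Conversely, let $\mc I^\gamma(\pi)<\infty$. By the Riesz theorem, the part of the expression defining $\mc I^\gamma$ which is linear in $G$ equals $\int_0^T\<\pi_t,U_t\cdot\nabla G_t\>\,dt$, for a field $U$ with $\frac14\int_0^T\<\pi_t,|U_t|^2\>\,dt=\mc I^\gamma(\pi)$. Define $\W$ by $\W_0=0$ and the first equation in \eqref{rep}. Then $(\W,\pi)\in\mathfrak A_\gamma$ and $\mc J^\gamma(\W,\pi)=\mc I^\gamma(\pi)$.
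\end{proof}

\begin{proof}[Proof of Theorem \ref{stat}]
We use the static principle for mean field Gibbs measures on a compact space with a lower semicontinuous pair potential bounded below \cite{gz}. It states that under $\mu_N$ the measure $\pi^N$ satisfies a large deviations principle with speed $N$ and rate function $\mc F-\min\mc F$. Here $\min\mc F=0$.

For the upper bound and the compactness of the level sets we condition as before. By the entropy inequality and Varadhan's lemma, $\liminf N^{-1}\mathrm{Ent}(\Qb_{N,0}|\mu_N)\ge\Es f(\pi_0)$ for every continuous $f\le\mc F$. The same bound holds for $f=\mc F$ by lower semicontinuity. Thus \eqref{ent} gives $\Es[\mc F(\pi_0)+\mathsf A]\le a$, and Proposition \ref{limit} concludes.

For the lower bound, let $\mc F(\pi_0)+\mc J^{\pi_0}(\W,\pi)<\infty$ and put $\gamma=P_\tau\pi_0$. By convexity $\mc F(\gamma)\le\mc F(\pi_0)$. If $\delta_N\to0$ slowly enough, the event $\{\mathrm{dist}(\pi^N,\gamma)\le\delta_N\}$ has $\mu_N$-probability at least $e^{-N(\mc F(\gamma)+o(1))}$. The measures $\mu_N$ conditioned on these events are associated to $\gamma$. We apply Lemma \ref{low} to them and to the regular path $(P_\tau\W,P_\tau\pi)$. The proof of \eqref{moll} does not use that the initial profile is bounded, so we conclude by letting $\tau\to0$.
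\end{proof}

\end{document}
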